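\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}

\begin{document}
\title{Sharp ordering of extreme event probabilities in biased random walks on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the random walk model of transport on a network, a node suffers an extreme event
when its load exceeds the mean by more than $m$ standard deviations. Kishore,
Santhanam and Amritkar observed that such events are, on average, rarer on nodes of
larger generalized strength. The exact probability oscillates with the strength, so
this trend does not decide which of two given nodes is safer. In this work we prove
an ordering law for individual pairs of nodes, valid for every network, every bias and
a finite number of walkers. For $m>2$ and above an explicit minimum load, the
probability decreases strictly from each oscillation to the next, and an elementary
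inequality between two mean loads guarantees that the stronger node is the safer one.
At large loads it requires a strength ratio $[(m^2+2)/(m^2-4)]^2$, which is $9/4$ for
the usual choice $m=4$. This constant and its first correction are both optimal, and
for $m\le2$ no ratio suffices. The proof rests on a new differential inequality for the
incomplete beta function. We also show that the trend is reversed on large scale-free
networks with degree exponent $\gamma>2$ and a fixed number of walkers per node, once the bias
exponent is at least $\gamma-2$. Almost every node is then safer than the strongest one.
\end{abstract}
\maketitle

\section{Introduction}

Overloaded routers and jammed road junctions are familiar examples of extreme events
on networks. They need no external cause, since the load on a node fluctuates even
when the total traffic is steady. A natural design rule gives each node a capacity
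equal to its mean load plus $m$ standard deviations. If loads were Gaussian, this rule
would make all nodes equally safe. Loads are discrete and skewed, however, and one
would like to know which nodes the rule leaves most exposed.

Kishore, Santhanam and Amritkar posed this question for independent random walkers and
found that small degree nodes are more exposed than hubs \cite{ksa1}. In
Ref.~\cite{ksa2}, which is the starting point of the present work, they treated walks
biased by the degree. They expressed the extreme event probability as an incomplete
beta function of the generalized strength of the node. From plots of this function and
from simulations they concluded that it decreases, on average, with the strength. The
model has since been used to study capacity allocation \cite{kss}, overload failures
\cite{my}, events on edges \cite{kks,gs}, bunching \cite{bunch} and recovery
\cite{rrw}; see Ref.~\cite{review} for a review. To our knowledge the decrease has
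remained a numerical observation throughout. It cannot hold for all pairs of nodes,
because the probability is a sawtooth function of the strength, increasing between
successive downward jumps.

The same function is known in statistics as the one-sided error probability of Wilson's
confidence interval, and its oscillations are described asymptotically by Edgeworth
expansions \cite{bcd}. Such expansions suggest what the ordering should be at very
large loads, but prove nothing for a node that carries a few walkers. Exact comparisons
between oscillations are known for thresholds at or near the mean, in connection with
Chv\'atal's conjecture \cite{janson,bpr,sun,wiklund}. For thresholds in the tail there
are the universal normal bounds of Zubkov and Serov \cite{zs}. These leave an
uncertainty of one walker in the threshold, which is as large as the oscillation itself.

In this work we obtain exact ordering laws in the tail. The first,
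Eq.~(\ref{law1}), turns the decrease ``on average'' into a strict inequality with an
explicit rate. The second, Eq.~(\ref{law2}), is the main result and removes the averaging.
For $m=4$ it implies that the extreme event probabilities $F_i,F_j$ of two nodes with mean
loads $\mu_i,\mu_j$ satisfy
\begin{equation}
F_j<F_i\qquad\text{whenever}\qquad \mu_i\ge4,\quad
\sqrt{\mu_j}\ge\tfrac32\left(\sqrt{\mu_i}+1\right),
\label{m4}
\end{equation}
on every network and for every bias. Section~\ref{sec:model} sets up the model and
proves the inequality on which both laws depend. Section~\ref{sec:prob} derives the laws
and shows that the second is sharp. Section~\ref{sec:size} shows that a strong bias
toward the hubs reverses the trend. All results are analytical.

\section{Biased random walk on networks}
\label{sec:model}

\subsection{Stationary distribution}

We use the model of Ref.~\cite{ksa2}. The network is finite, connected, undirected and
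without self-loops. It has $N$ nodes, $E$ edges, adjacency matrix $A_{ij}$ and degrees
$k_i$. Each of $W$ independent walkers hops to a neighbor $j$ with probability
proportional to $k_j^\alpha$. By detailed balance, the stationary distribution of a
walker is
\begin{equation}
p_i=\frac{\phi_i}{\Phi},\qquad
\phi_i=k_i^\alpha\sum_jA_{ij}k_j^\alpha,\qquad \Phi=\sum_i\phi_i ,
\end{equation}
where $\phi_i$ is the generalized strength. An edge at node $i$ contributes once to
$\phi_i$ and twice to $\Phi$. Hence
\begin{equation}
p_i\le\tfrac12
\end{equation}
on every network. In the stationary state the load $w$, the number of walkers on a
node, is binomial with mean $\mu=Wp$ and variance $\sigma^2=Wp(1-p)$. We drop the node
index when it is not needed. Note that $\mu_j/\mu_i=\phi_j/\phi_i$.

\subsection{Extreme event probability}

An event is extreme if $w>q=\mu+m\sigma$, where $m>0$. For $p\le1/2$, each of $\mu$,
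$\sigma$ and $q$ increases with the strength. If $q\ge W$, the extreme event probability
$F$ is zero. Otherwise it is \cite{ksa2}
\begin{equation}
F=T(q+s,p),\qquad T(a,p)=I_p(a,W+1-a),\qquad s=\lfloor q\rfloor+1-q ,
\label{F}
\end{equation}
with $I_p$ the regularized incomplete beta function. We call $s\in(0,1]$ the phase of
the node. It jumps whenever $q$ crosses an integer, and this produces the sawtooth.

The function $T$ is smooth for real $0<a<W+1$. Our method is to join two nodes by a
curve in the $(a,p)$ plane along which $T$ decreases. Put $b=W+1-a$ and
$\ell=\ln[p/(1-p)]$, and let a prime denote $d/d\ell$. Then
\begin{equation}
T=\int_{-\infty}^{\ell}\rho(u)\,du,\qquad \rho(\ell)=\frac{p^a(1-p)^b}{B(a,b)} .
\end{equation}
The probability density $\rho$ has mean $\bar\ell=\psi(a)-\psi(b)$, where $\psi$ is the
digamma function. At fixed $W$ we have $\partial_a\rho=(\ell-\bar\ell)\rho$, and so
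\begin{equation}
\partial_aT=-\rho\tau,\qquad
\tau(\ell)=\frac1{\rho(\ell)}\int_{-\infty}^{\ell}(\bar\ell-u)\rho(u)\,du>0 .
\label{tau}
\end{equation}
The function $\tau$ is the Stein kernel of $\rho$ \cite{stein}. Thus $T$ decreases with
$a$, and along a curve $a(\ell)$,
\begin{equation}
\frac{dT}{d\ell}=-\rho\tau\left(a'-\frac1\tau\right).
\label{dT}
\end{equation}
We therefore need an upper bound on $1/\tau$ that is accurate to a small fraction of one
walker.

\subsection{An inequality for the incomplete beta function}

Define
\begin{equation}
X=a(1-p),\quad Y=bp,\quad \delta=X-Y,\quad S=\frac{X+Y}2,\quad t=\frac{\delta}{2S},
\end{equation}
so that $X=S(1+t)$ and $Y=S(1-t)$. We prove the following.
\emph{For all $a,b>0$ and $0<p<1$ with $\delta>0$ and $\delta^2\ge4S$,}
\begin{equation}
\frac1\tau<S-\frac g2,\qquad g=\frac{\delta^2+2Y}{6S}.
\label{key}
\end{equation}

In this subsection $a$ and $b$ are fixed. The hypothesis says that $0<t<1$ and
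$t^2S\ge1$. Both $\delta$ and $t$ increase when $\ell$ decreases, and $t^2S=t\delta/2$.
So the hypothesis also holds at all smaller $\ell$. Since $\rho'=\delta\rho$,
Eq.~(\ref{tau}) gives
\begin{equation}
\mathcal L\tau\equiv\tau'+2tS\tau=\bar\ell-\ell .
\end{equation}
We compare $\tau$ with the trial function
\begin{equation}
\tau_*=\frac{h(t)}S+\frac{(1-t)\kappa(t)}{S^2},\qquad
h(t)=\frac{\operatorname{artanh}t}{t},\qquad \kappa(t)=\frac16+\frac{t^2}{20}.
\end{equation}
With $v=1-t-2p$, the definitions give
\begin{equation}
t'=-\frac{1-t^2}2,\qquad S'=\frac{vS}2,\qquad
\frac1a-\frac1b=\frac{v}{S(1-t^2)},\qquad
\ln\frac ab-\ell=2\operatorname{artanh}t .
\end{equation}
We use the classical bounds $0<\ln x-1/(2x)-\psi(x)<1/(12x^2)$, valid for $x>0$
\cite{dlmf}. Together with $a\ge S(1+t)$, they yield
\begin{equation}
\bar\ell-\ell>2\operatorname{artanh}t-\frac{v}{2S(1-t^2)}-\frac1{12S^2(1+t)^2}.
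\label{digamma}
\end{equation}
Write $h_t=dh/dt$. Differentiating $\tau_*$ and discarding the negative term that
contains $t'\,d\kappa/dt$, we find
\begin{equation}
\mathcal L\tau_*\le2\operatorname{artanh}t-\frac{(1-t^2)h_t+vh}{2S}
+\frac{2t(1-t)\kappa}{S}+\frac{(1-t)\kappa}{S^2}\left(\frac{3t-1}2+2p\right).
\label{Ltrial}
\end{equation}
Now subtract Eq.~(\ref{Ltrial}) from Eq.~(\ref{digamma}), using $th_t=1/(1-t^2)-h$ and
$1-t^2-vt=1-t+2pt$. This gives $\mathcal L(\tau-\tau_*)>R_1/S-R_2/S^2$, where
\begin{align}
R_1&=\frac{h_t}2(1-t+2pt)-\frac{t(1-t)}3-\frac{t^3(1-t)}{10},\\
R_2&=(1-t)\kappa\left(\frac{3t-1}2+2p\right)+\frac1{12(1+t)^2}.
\end{align}
The series $h=\sum_{n\ge0}t^{2n}/(2n+1)$ shows that
$h_t\ge2t/3+4t^3/[5(1-t^2)]$. Hence
\begin{equation}
R_1\ge t^3\left[\frac2{5(1+t)}-\frac{1-t}{10}\right]+\frac{2pt^2}3
\ge\frac{t^2(t+2p)}5 ,
\end{equation}
because the bracket equals $1/5+(1-t)^2/[10(1+t)]$. For $R_2$ we use
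$(1+t)^{-2}\le1-2t+3t^2$, $(3t-1)/2\le t$ and $t^2(1-t)\le4/27$, and obtain
\begin{equation}
R_2\le\frac{(1-t)(3t-1)+1-2t+3t^2}{12}+\frac p3+\frac{t+2p}{135}
=\left(\frac16+\frac1{135}\right)(t+2p)<\frac{t+2p}5 .
\end{equation}
Therefore, on the whole half-line up to $\ell$,
\begin{equation}
[\rho(\tau-\tau_*)]'=\rho\,\mathcal L(\tau-\tau_*)
>\rho\,\frac{(t+2p)(t^2S-1)}{5S^2}\ge0 .
\end{equation}
As $\ell\to-\infty$, $\rho\tau$ vanishes by Eq.~(\ref{tau}). So does $\rho\tau_*$, since
$\rho$ decays exponentially and $\tau_*=O(|\ell|)$. It follows that $\tau>\tau_*$.

It remains to take the reciprocal. Put $\eta=(1-t)/(6St^2)\in(0,1/6]$ and
$x=g/(2S)=t^2(1/3+\eta)$. Then
\begin{equation}
S\tau_*=1+x+\left(\frac15+\frac{3\eta}{10}\right)t^4+\sum_{n\ge3}\frac{t^{2n}}{2n+1}.
\end{equation}
The inequality $(1/3+\eta)^2\le1/5+3\eta/10$ holds at $\eta=0$ and $\eta=1/6$, and hence
in between by convexity. For $n\ge3$ we have $x^n\le t^{2n}/2^n\le t^{2n}/(2n+1)$. Thus
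$S\tau_*\ge\sum_{n\ge0}x^n=1/(1-x)$, which proves Eq.~(\ref{key}).

\section{Probability for extreme events}
\label{sec:prob}

Let $c=(m^2+2)/6$. Except in Sec.~\ref{sec:sharp}, we work in this section with
$p\le1/2$ and
\begin{equation}
m>2,\qquad \sigma\ge\sigma_*=\frac{3m}{m^2-4},\qquad q<W .
\label{hyp}
\end{equation}
The last condition only says that an extreme event is possible. For the threshold
$m=4$ used in Ref.~\cite{ksa2}, the second is simply $\sigma\ge1$.

\subsection{Estimates near the threshold}

We apply Eq.~(\ref{key}) at $a=q+s$, and now regard $s\in[0,1]$ as a free variable. Then
\begin{equation}
\delta=m\sigma+s-p,\qquad Y=\sigma^2-p(m\sigma+s-1)>0,\qquad
S=\sigma^2+\frac{(1-2p)(m\sigma+s)+p}2 .
\label{strip}
\end{equation}
It is convenient to define
\begin{equation}
\omega=\frac m{2\sigma+m},\quad G=c(1-\omega),\qquad
\xi=\frac m{2\sqrt\mu},\quad \tilde G=\frac c{1+\xi},\quad
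\beta=\frac{2\xi}{(1+\xi)(3+5\xi)} .
\end{equation}
The condition $\sigma\ge\sigma_*$ is equivalent to $G\ge1$, and it implies $m\sigma>3$.
Since $\sigma\le\sqrt\mu$, we also have $\tilde G\ge G$ and $\omega\ge\xi/(1+\xi)$.
We claim that
\begin{equation}
t\ge\omega,\qquad g\ge G,\qquad \delta^2>4S,\qquad g\ge(1-p)\tilde G+p+s\beta .
\label{est}
\end{equation}

The first claim is equivalent to $mY\le\sigma\delta$. This follows from
Eq.~(\ref{strip}), because $m(m\sigma-1)\ge\sigma$.

For the second, write $g=(\delta^2+2Y)/(3\delta+6Y)$. As $\delta>1$,
\begin{equation}
\partial_Yg=\frac{\delta(1-\delta)}{6S^2}<0,\qquad
\partial_\delta g=\frac{\delta^2+2Y(2\delta-1)}{12S^2}
=\frac{2t-t^2}3-\frac{1-t}{6S}>0 .
\label{partials}
\end{equation}
Hence $\partial_sg=\partial_\delta g-p\,\partial_Yg\ge\partial_\delta g>0$. Let $g_0$ and
$S_0$ be the values at $s=0$. Substitution gives the identity
\begin{equation}
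6S_0(g_0-G)=p\left(m\sigma-\tfrac12\right)(6G-4)+p^2 .
\end{equation}
Since $S_0\le m\sigma/(2\omega)$ and $m\sigma-1/2\ge3m\sigma/4$, we get
\begin{equation}
g\ge g_0\ge G+p\omega\left(\tfrac32G-1\right)\ge G .
\label{g0}
\end{equation}
The third claim follows, because $\delta^2/S=6g-2(1-t)>4$.

For the last claim, insert $1/S\le t^2$ in Eq.~(\ref{partials}). This gives
$\partial_sg\ge(4t-3t^2+t^3)/6$. The right side increases with $t$ and is at least
$2t(1-t)/3$. Evaluating it at $\xi/(1+\xi)\le t$ shows that
$\partial_sg\ge2\xi/[3(1+\xi)^2]\ge\beta$, so that $g\ge g_0+s\beta$. Next, by the
weighted arithmetic--geometric mean inequality and Bernoulli's inequality,
\begin{equation}
(1-p)\tilde G=\frac{(1-p)G}{1-\omega+\omega\sqrt{1-p}}
\le G(1-p)^{1-\omega/2}\le G-p\left(1-\frac\omega2\right)G .
\end{equation}
With Eq.~(\ref{g0}) this yields $g_0-(1-p)\tilde G-p\ge p(1+\omega)(G-1)\ge0$, and
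Eq.~(\ref{est}) is proved.

Consider now a curve $a=q+s(\ell)$ with $0\le s\le1$. Since
$q'=\sigma^2+(1-2p)m\sigma/2$, Eq.~(\ref{strip}) gives $a'=S-[(1-2p)s+p]/2+s'$.
Equations (\ref{dT}) and (\ref{key}) then lead to
\begin{equation}
\frac{dT}{d\ell}<-\frac{\rho\tau}2\,D,\qquad D=g-(1-2p)s-p+2s' .
\label{master}
\end{equation}
Thus $T$ decreases strictly along every such curve on which $D\ge0$.

\subsection{Decrease on average}

First keep $s$ constant. From $g\ge G\ge1$ we have $D\ge(1-2p)(G-s)\ge0$. At fixed $a$,
the function $\delta$ decreases with $\ell$, so integrating $\rho'=\delta\rho$ gives
$\rho\ge\delta T$. Also $\tau>1/S$. Hence $\rho\tau/2\ge tT\ge\omega T$. Using
$(\ln\sigma)'=(1-2p)/2$, we obtain
\begin{equation}
\frac{d\ln T}{d\ell}<-2\omega(G-s)\frac{d\ln\sigma}{d\ell}
=\frac{d\ln\Psi_s}{d\ell}\le0,\qquad
\Psi_s(\sigma)=e^{2c\omega}(1-\omega)^{2s}.
\label{consts}
\end{equation}
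Two nodes whose thresholds differ by an integer have the same phase. Integration of
Eq.~(\ref{consts}) therefore gives the first law.

\emph{If node $i$ satisfies Eq.~(\ref{hyp}) and has phase $s$, and if $q_j-q_i$ is a
positive integer, then}
\begin{equation}
\frac{F_j}{F_i}<\frac{\Psi_s(\sigma_j)}{\Psi_s(\sigma_i)}\le1 .
\label{law1}
\end{equation}
(If $q_j\ge W$, then $F_j=0$ and there is nothing to prove.)

Regarded as a function of the threshold at fixed $W$, the probability thus obeys
$F(q+1)<F(q)$ in the range (\ref{hyp}). Each tooth lies below the preceding one, point
by point. In particular the moving average $\int_q^{q+1}F(u)\,du$, whose derivative is
$F(q+1)-F(q)$, decreases strictly. This is an exact form of the trend reported in
Refs.~\cite{ksa1,ksa2}.

\subsection{Ordering of individual nodes}

In general the phases of two nodes are unrelated. The least favorable case has the
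weaker node at the bottom of a tooth ($s=1$) and the stronger node at the top ($s\to0$).
We need a curve that lowers $s$ from 1 to 0 as quickly as the condition $D\ge0$ allows.
Define
\begin{equation}
\Lambda(\xi)=\frac{m^2+2}{10}\ln\left(1+\frac{5\xi}3\right),\qquad
H(\xi)=\frac{3\xi(1+\xi)}{3+5\xi}.
\end{equation}
The main result is the following.

\emph{For any network, any $\alpha$ and any $W$, let node $i$ satisfy Eq.~(\ref{hyp}),
and let $\xi_i=m/(2\sqrt{\mu_i})$ and $\xi_j=m/(2\sqrt{\mu_j})$. Then}
\begin{equation}
\Lambda(\xi_j)\le\Lambda(\xi_i)-H(\xi_i)\quad\Longrightarrow\quad F_j<F_i .
\label{law2}
\end{equation}

To prove this we may assume $q_j<W$. The condition forces $\xi_j<\xi_i$, so
Eq.~(\ref{hyp}) holds for all $p\in[p_i,p_j]$. Differentiation gives
\begin{equation}
\xi\frac{d\Lambda}{d\xi}=\tilde GH,\qquad \xi\frac{dH}{d\xi}=(1-\beta)H .
\label{LH}
\end{equation}
By continuity there is a $\xi_*\in[\xi_j,\xi_i)$ with
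$\Lambda(\xi_*)=\Lambda(\xi_i)-H(\xi_i)$. On $[\xi_*,\xi_i]$ we choose
\begin{equation}
s=\frac{\Lambda(\xi)-\Lambda(\xi_*)}{H(\xi)} .
\end{equation}
This is nonnegative, equals 1 at $\xi_i$ and vanishes at $\xi_*$. It never exceeds 1,
because $\Lambda-H$ increases with $\xi$ by Eq.~(\ref{LH}) and $\tilde G\ge1$. Since
$(\ln\xi)'=-(1-p)/2$, we have $2s'=-(1-p)(\tilde G-s+s\beta)$. The last estimate in
Eq.~(\ref{est}) then gives
\begin{equation}
D=g-p(1-s)-(1-p)(\tilde G+s\beta)\ge ps(1+\beta)\ge0 .
\end{equation}
From $\xi_*$ to $\xi_j$ we continue with $s=0$ and use Eq.~(\ref{consts}). Thus $T$
decreases strictly along the whole curve. As $T$ also decreases with $a$,
\begin{equation}
F_i\ge T(q_i+1,p_i)>T(q_j,p_j)>F_j ,
\end{equation}
which proves Eq.~(\ref{law2}).

To see what the condition means at large loads, expand
$\Lambda=c\xi-5c\xi^2/6+O(\xi^3)$ and $H=\xi-2\xi^2/3+O(\xi^3)$. It becomes
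\begin{equation}
\mu_j\ge\left[r\sqrt{\mu_i}+\frac{m(r-1)(r+5)}{12}\right]^2+O(1),\qquad
r=\frac{m^2+2}{m^2-4}.
\label{boundary}
\end{equation}
The required strength ratio $\phi_j/\phi_i$ therefore tends to $r^2$. For $m=4$ the
bracket is $\frac32\sqrt{\mu_i}+\frac{13}{12}$.

The simpler rule (\ref{m4}) also follows from Eq.~(\ref{law2}). Its assumptions give
$\sigma_i^2\ge2$ and $W\ge2\mu_j>16$, so Eq.~(\ref{hyp}) holds. Put
$y=\sqrt{\mu_i}\ge2$; it suffices to take $\sqrt{\mu_j}=3(y+1)/2$. The bound
$\ln x\ge2(x-1)/(x+1)$ for $x\ge1$ gives
\begin{equation}
\Lambda(\xi_i)-\Lambda(\xi_j)=\frac95\ln\frac{9y^2+39y+30}{9y^2+29y}
\ge\frac{18(y+3)}{9y^2+34y+15}\ge\frac{6(y+2)}{y(3y+10)}=H(\xi_i),
\end{equation}
where the last inequality reduces to $5y^2+7y\ge30$. For instance, the unbiased walk
with $W=2E$ has $\mu_i=k_i$. On any network, every node of degree at least 21 is then
safer than every node of degree 4, and every node of degree at least 36 is safer than
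every node of degree 9.

\subsection{Sharpness}
\label{sec:sharp}

Equation (\ref{law2}) has the following converse, in which
$\xi_{1,2}=m/(2\sqrt{\mu_{1,2}})$.

\emph{For each $m>0$ there are constants $C$ and $\mu_0$ with this property. If
$\mu_2\ge\mu_1\ge\mu_0$ and}
\begin{equation}
\Lambda(\xi_2)>\Lambda(\xi_1)-H(\xi_1)+C\xi_1^3 ,
\label{converse}
\end{equation}
\emph{then for every $\alpha$ there are a network, a number of walkers and two nodes
with $\mu_1-1<\mu_i<\mu_1$, $\mu_2<\mu_j<\mu_2+1$ and $F_j>F_i$.}

Consider first a Poisson load of mean $\lambda$, with threshold $\lambda+m\sqrt\lambda$
and phase $s$. Write its extreme event probability as $Q(z)$, where $Q$ is the standard
normal upper tail. This is also the probability that a gamma variable of integer shape
$a=\lambda+m\sqrt\lambda+s$ is at most $\lambda$. The Cornish--Fisher expansion of the
gamma quantile \cite{cf} states that, uniformly for bounded $z$,
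\begin{equation}
\lambda=a-z\sqrt a+\frac{z^2-1}3-\frac{z^3-7z}{36\sqrt a}+O(a^{-1}) .
\end{equation}
It applies here since $z\to m$ as $\lambda\to\infty$, by the central limit theorem. Its
inverse is (see also Ref.~\cite{giles})
\begin{equation}
a=\lambda+z\sqrt\lambda+\frac{z^2+2}6-\frac{z^3+2z}{72\sqrt\lambda}+O(\lambda^{-1}) .
\end{equation}
Solving for $z$ gives, uniformly in $s$ and with $\xi=m/(2\sqrt\lambda)$,
\begin{equation}
m-z=\frac{c-s}{\sqrt\lambda}-\frac{m(5c-4s)}{12\lambda}+O(\lambda^{-3/2})
=\frac2m\left[\Lambda(\xi)-sH(\xi)\right]+O(\xi^3).
\label{cfz}
\end{equation}

When $\lambda$ runs over a unit interval, the threshold advances by more than 1, while
$\xi$ changes only by $O(\xi^3)$. So there are open intervals
$J_1\subset(\mu_1-1,\mu_1)$ and $J_2\subset(\mu_2,\mu_2+1)$ on which
$1-\xi_1^2<s<1$ and $0<s<\xi_1^2$, respectively. If $C$ and $\mu_0$ are large enough,
Eqs.~(\ref{converse}) and (\ref{cfz}) show that the Poisson probability at any point of
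$J_2$ exceeds that at any point of $J_1$.

It remains to realize such loads on a network. A node with $k$ neighbors, each of
degree $d\ge2$, has strength $k^{\alpha+1}d^\alpha$. For every $\alpha$, the ratios of
such numbers are dense in $(0,\infty)$. Choose two such nodes with
$\phi_j/\phi_i=\lambda_2/\lambda_1$, where $\lambda_1\in J_1$ and $\lambda_2\in J_2$.
Attach the remaining edges of their neighbors to distinct nodes of a long odd cycle, and take
$W=\lfloor\lambda_1\Phi/\phi_i\rfloor$. As the cycle grows, the two loads converge to
Poisson variables with means $\lambda_1$ and $\lambda_2$, and the thresholds converge to
nonintegers. Hence $F_j>F_i$ for a long enough cycle, and the converse is proved.

For $m>2$, the term $C\xi_1^3$ shifts the boundary (\ref{boundary}) by $O(1)$. Thus both
constants in the bracket of Eq.~(\ref{boundary}) are optimal. At large loads,
Eq.~(\ref{law2}) locates the load beyond which the stronger node is always safer to
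within a bounded number of walkers. For $m\le2$ we have $c\le1$, and
Eq.~(\ref{converse}) holds at large $\mu_1$ for every fixed ratio $\mu_2/\mu_1$. No
strength ratio then guarantees the ordering, so the restriction to $m>2$ is necessary.

\section{Fluctuations in event size}
\label{sec:size}

Some lower bound on the load is necessary too. An extreme event needs at least one
walker, so
\begin{equation}
F\le1-(1-p)^W\le\mu .
\label{sparse}
\end{equation}
On the other hand, if $\mu<1$, any visit is an event of size
$(w-\mu)/\sigma\ge(1-\mu)/\sqrt\mu$. A nearly empty node thus has very large but very rare
events. Reference \cite{ksa2} traced the large events seen at $\alpha=2$ to such nodes.
We now show that they can make up almost the whole network, and that the ordering is
then reversed.

Fix $m>0$ and $\alpha>0$. Consider a sequence of networks with $N\to\infty$ and
$W/N\to\nu\in(0,\infty)$, and let $\langle\cdot\rangle$ denote an average over nodes.
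Suppose that
\begin{equation}
\lim_{K\to\infty}\limsup_{N\to\infty}\frac1N\sum_{l:\,k_l>K}k_l=0,
\qquad \langle k^{\alpha+1}\rangle\to\infty .
\label{moments}
\end{equation}
Call a node $K$-bounded if its own degree and the degrees of all its neighbors are at
most $K$. There are at most $2\sum_{l:\,k_l>K}k_l$ other nodes. A $K$-bounded node has
$\phi_i\le K^{2\alpha+1}$. Since all degrees are at least 1, we also have
$\Phi\ge N\langle k^{\alpha+1}\rangle$. By Eq.~(\ref{sparse}), every $K$-bounded node obeys
\begin{equation}
F_i\le\mu_i\le\frac WN\,\frac{K^{2\alpha+1}}{\langle k^{\alpha+1}\rangle}\longrightarrow0 .
\end{equation}
Letting first $N$ and then $K$ tend to infinity, we see that for every $\epsilon>0$ the
fraction of nodes with $\mu_i<\epsilon$ tends to 1.

The strongest node, in contrast, has $\mu\ge W/N$. Every subsequence has a further
subsequence on which this load tends to some $\lambda\in[\nu,\infty]$. If $\lambda$ is
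finite, the load becomes Poisson and the threshold stays bounded. If $\lambda$ is
infinite, then $\sigma^2\ge\mu/2\to\infty$ and $F\to Q(m)$. In both cases $F$ stays away
from zero. We have proved the following.

\emph{Under Eq.~(\ref{moments}), on all but a vanishing fraction of the nodes the extreme
event probability tends to zero and the size of every extreme event diverges. On the
strongest node the probability is bounded away from zero.}

If the degree distribution converges, together with its mean, to a law with tail
proportional to $k^{-\gamma}$ and $\gamma>2$, then the first condition in
Eq.~(\ref{moments}) holds. By Fatou's lemma the second holds whenever
\begin{equation}
\alpha\ge\gamma-2 .
\end{equation}
No assumption on degree correlations is needed. For the exponent $\gamma=2.2$ of
Ref.~\cite{ksa2}, this includes both $\alpha=1$ and $\alpha=2$. At these biases, the
greater exposure of weak nodes reported there for $N=5000$ cannot persist, for typical
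nodes, as the network grows at a fixed number of walkers per node. This reversal is caused by
the bias alone. It differs from the change in degree dependence that Mizutaka and Yakubo
obtained by varying the total load \cite{my}.

\section{Discussion and summary}

We have turned the observation that strong nodes are less prone to extreme events into
exact statements. For $m>2$ and $\sigma\ge3m/(m^2-4)$, the probability falls strictly
from each oscillation to the next. In the same range, Eq.~(\ref{law2}) orders individual
nodes using only their mean loads. The criterion holds for a finite number of walkers
and is asymptotically optimal to second order. The ordering also has limits. No strength ratio
guarantees it for $m\le2$, and it is reversed for almost all nodes of a large scale-free
network when $\alpha\ge\gamma-2$.

The proofs of Eqs.~(\ref{law1}) and (\ref{law2}) use only that the loads are binomial
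with a common $W$ and with $p\le1/2$. They therefore apply to any biasing rule for
independent walkers that meets this bound. They also apply to edges with $p\le1/2$, since
edge loads are binomial \cite{kks,gs}. Gandhi and Santhanam found numerically that the
probabilities on edges vary much more widely when the mean load is below about one
\cite{gs}. This is consistent with the two regimes described in Secs.~\ref{sec:prob}
and \ref{sec:size}.

We do not claim that $\sigma_*$ is the smallest possible cutoff. On the first tooth,
$q<1$, the probability is $1-(1-p)^W$ and increases with the strength. The range between
that tooth and $\sigma_*$ is not covered by our laws. We have also considered only the
probability at a single time, and it would be interesting to know whether the waiting
time to a first extreme event obeys a similar ordering.

For network design, Eq.~(\ref{law2}) gives a guarantee that needs no further knowledge
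of the topology. Once the risk on one node satisfying Eq.~(\ref{hyp}) is acceptable, the risk
is smaller on every node whose load exceeds an explicit value. Only the remaining nodes
have to be examined individually.

\end{document}
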